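# A short proof of the Wasserstein Stein factors for the negative binomial distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbour, Gan and Xia bounded the solution of the Stein equation for NB(r,p), and its first difference, for Lipschitz test functions. We give a self-contained proof of about one page, using a telescoping sum, linear interpolation and Jensen's inequality for one quadratic. The proof gives the stronger bound $\min\{1/(1-p),\,1/\sqrt{rp}\}$ for the first difference, and both constants in this bound are best possible.

## 1. Introduction

Let $r>0$, $0<p<1$ and $q=1-p$. Let $Z$ have the negative binomial law

$$
\pi_j=\mathbb P(Z=j)=\frac{\Gamma(r+j)}{\Gamma(r)\,j!}\,q^rp^j,\qquad j=0,1,2,\dots
$$

For a Lipschitz function $f$ on $\{0,1,\dots\}$, let $g_f$ solve the Stein equation

$$
Tg_f(j)=f(j)-\mathbb Ef(Z)\quad(j\ge0),\qquad\text{where}\quad Tg(j)=p(r+j)g(j+1)-jg(j). \tag{1}
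$$

The value $g_f(0)$ plays no role, and (1) determines $g_f(1),g_f(2),\dots$ in turn. Thus $g_f$ is linear in $f$, and does not change when a constant is added to $f$. Write $\Delta g(i)=g(i+1)-g(i)$, and let $\mathcal F$ be the class of 1-Lipschitz functions. The Wasserstein Stein factors are

$$
G_1=\sup_{f\in\mathcal F}\,\sup_{i\ge1}g_f(i),\qquad
G_2=\sup_{f\in\mathcal F}\,\sup_{i\ge1}|\Delta g_f(i)|.
$$

### Known results

**Theorem A** (Barbour, Gan and Xia [1, Theorem 1.1]). *For all $r>0$ and $0<p<1$,*

$$
G_1=\frac1{1-p},\qquad
G_2\le\min\left\{\frac2{1-p},\ \frac{1+p}{(1-p)^2},\ \sqrt{\frac{r_0}{rp(1-p)^3}}\right\}.
$$

*Here $r_0$ is the solution in $x>1/2$ of $\Gamma(x-\frac12)/\Gamma(x)=3\sqrt{2e}/8$, and $\sqrt{r_0}\le3/2$.*

The proof in [1] writes $g_f$ as a time integral along an immigration–birth–death process, as in [5]. It identifies the extremal test function by an argument from [2] and couples several copies of the process. It then estimates the integrals using two formulas of Kendall for time-dependent laws, and a bound of Phillips on the largest negative binomial probability.

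Cloez and Delplancke [6, Section 4] gave a second proof, based on intertwining relations for birth–death semigroups and again on the time-dependent law of the process. Their Proposition 4.4 improves the bound on $G_2$ to one of the form $\min\{1/q,\ C/\sqrt{(r+2)pq}\}$, with $C$ an absolute constant. These are the two earlier proofs that I know of.

### What is new

**Theorem 1.** *For all $r>0$ and $0<p<1$,*

$$
G_1=\frac1{1-p},\qquad G_2\le\min\left\{\frac1{1-p},\ \frac1{\sqrt{rp}}\right\}.
$$

The main contribution is the proof, in Section 2. It needs no Markov process, semigroup or coupling, no separate lemma on extremal test functions, and no bound on the largest probability. It has no case distinctions and quotes no result from the literature.

The bound $1/\sqrt{rp}$ also appears to be new. Unlike the bounds in [1] and [6], it stays finite as $p\to1$.

Section 3 deduces Theorem A in full, including the claim about $r_0$. Section 4, which is not needed for either theorem, shows that the constants in Theorem 1 are optimal and that $G_2\le2$ always.

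### Credit for the ingredients

The telescoping identity (2) below is the standard way to solve (1); see [4, 5]. Pointwise Stein factors for Lipschitz test functions are known in terms of integrated distribution functions: see Döbler [7] for continuous laws, and Ernst and Swan [9] for a framework that includes discrete laws. Formula (5) is of this kind. What matters here is its short derivation and its expression through two conditional means.

Eichelsbacher [8] recently used the gap between the same conditional means to bound Poisson and binomial Stein solutions for indicator test functions. Our use of Jensen's inequality is a discrete, two-sided version of the idea behind Birnbaum's bound [3] on the normal Mills ratio.

## 2. Proof of Theorem 1

Since $p(r+j)\pi_j=(j+1)\pi_{j+1}$, the following sum telescopes for every function $g$:

$$
\sum_{j=0}^{i-1}\pi_j\,Tg(j)=i\,\pi_i\,g(i),\qquad i\ge1. \tag{2}
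$$

The $\pi_i$ decay geometrically, so letting $i\to\infty$ gives

$$
\mathbb E\,Tg(Z)=0\qquad\text{for every polynomial } g. \tag{3}
$$

In particular, for $g\equiv1$ we get $Tg(j)=rp-qj=-q(j-\mathbb EZ)$. Hence *an affine test function of slope $s$ has the constant solution $-s/q$.*

Now fix $i\ge1$ and put $a=p(r+i)$. Let

- $U$ have the law of $i-Z$ given $Z<i$, and put $u=\mathbb EU$;
- $V$ have the law of $Z-i$ given $Z\ge i$, and put $v=\mathbb EV$.

Both variables take nonnegative integer values, and $u,v>0$.

### Step 1. Subtract a line

Let $f\in\mathcal F$, normalised so that $f(i)=0$. Put $\alpha=\mathbb Ef(i-U)$ and $\beta=\mathbb Ef(i+V)$. Then $|\alpha|\le u$ and $|\beta|\le v$.

Let $\ell$ be the affine function with $\ell(i-u)=\alpha$ and $\ell(i+v)=\beta$. Then $h=f-\ell$ has conditional mean zero both on $\{Z<i\}$ and on $\{Z\ge i\}$. So $Tg_h=h$, and (2) gives $g_h(i)=0$. Equation (1) at $j=i$ then reads $a\,g_h(i+1)=h(i)=-\ell(i)$.

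Since $g_f=g_h+g_\ell$ and $g_\ell$ is constant, we obtain

$$
g_f(i)=g_\ell(i)=\frac{\alpha-\beta}{q(u+v)},\qquad
\Delta g_f(i)=-\frac{\ell(i)}a=-\frac{v\alpha+u\beta}{a(u+v)}. \tag{4}
$$

The first formula gives $g_f(i)\le1/q$, with equality for $f(j)=i-j$. Thus $G_1=1/q$. The second gives

$$
S_i:=\sup_{f\in\mathcal F}|\Delta g_f(i)|=\frac{2uv}{a(u+v)}=\frac2{a/u+a/v}, \tag{5}
$$

the supremum being attained at $f(j)=|j-i|$.

### Step 2. Use one quadratic

Take $g(j)=j-i$ and put $b=a+p-i$. Then $Tg(i+t)=Q(t)$, where

$$
Q(t)=(a+pt)(t+1)-(i+t)t=a+bt-qt^2 .
$$

As $g(i)=0$, identity (2) shows that $Q(Z-i)$ has conditional mean zero on $\{Z<i\}$. By (3), the same holds on $\{Z\ge i\}$. That is,

$$
\mathbb E\,Q(-U)=\mathbb E\,Q(V)=0. \tag{6}
$$

Both bounds on $G_2$ follow from (6).

*First bound.* Since $U$ and $V$ are integers, $U^2\ge U$ and $V^2\ge V$. So (6) gives $a-bu\ge qu$ and $a+bv\ge qv$. Hence

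$$
\frac au+\frac av\ge(q+b)+(q-b)=2q,
$$

and (5) gives $S_i\le1/q$.

*Second bound.* The quadratic $Q$ is concave and $Q(0)>0$, so it has roots $-u_*<0<v_*$. By (6) and Jensen's inequality, $Q(-u)\ge0$ and $Q(v)\ge0$. Thus $u\le u_*$ and $v\le v_*$. Since $u_*v_*=a/q$,

$$
\frac au+\frac av\ \ge\ \frac a{u_*}+\frac a{v_*}
=q(u_*+v_*)=\sqrt{b^2+4qa}=\sqrt{(b-2p)^2+4rp}. \tag{7}
$$

The last equality holds because $qa=p(r+i-a)=p(r+p-b)$. Now (5) gives $S_i\le1/\sqrt{rp}$.

As $G_2=\sup_{i\ge1}S_i$, the proof is complete. ∎

## 3. Deduction of Theorem A

Clearly $1/q\le2/q$ and $1/q\le(1+p)/q^2$. Also $1/\sqrt{rp}\le\sqrt{r_0/(rpq^3)}$ provided that $r_0\ge1$. So all of Theorem A follows from Theorem 1 once we check that $r_0$ is well defined and lies in $(1,9/4)$.

By the beta integral,

$$
\varphi(x):=\frac{\Gamma(x-\frac12)}{\Gamma(x)}
=\frac1{\Gamma(\frac12)}\int_0^1t^{x-3/2}(1-t)^{-1/2}\,dt
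$$

is continuous and strictly decreasing for $x>1/2$. Put $c=3\sqrt{2e}/8$. From $8/3<e<3$ we get $3/4<c^2<1$. Hence $\varphi(1)=\Gamma(\frac12)>1>c$, while

$$
\varphi(\tfrac94)=\tfrac97\,\varphi(\tfrac{13}4)
<\tfrac97\sqrt{\varphi(\tfrac{11}4)\,\varphi(\tfrac{13}4)}
=\tfrac97\sqrt{\tfrac49}=\tfrac67<c .
$$

So $\varphi(x)=c$ has exactly one solution $r_0$, and $1<r_0<9/4$. ∎

## 4. Complements

**Proposition 2.** *For all $r>0$ and $0<p<1$ we also have $G_2\le2$. None of the three bounds $1/(1-p)$, $1/\sqrt{rp}$ and $2$ remains valid for all $(r,p)$ when multiplied by a constant less than one.*

*Proof.* Keep the notation of Section 2. By (2) and (3) with $g\equiv1$,

$$
\sum_{j\ge i}\pi_j(rp-qj)=-i\pi_i .
$$

Divide by $\mathbb P(Z\ge i)$ and use $rp-qi=a-i$. This gives $a-i-qv=-i\,\mathbb P(V=0)\ge-i$, so $a/v\ge q$. Also $u\le i$, so $a/u\ge p$. By (5), $S_i\le2/(p+q)=2$.

For optimality take $i=1$. Then $u=1$ and $1+v=\mathbb EZ/\mathbb P(Z\ge1)=rp/\{q(1-q^r)\}$, so

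$$
G_2\ge S_1=\frac2{p(r+1)}\left(1-\frac{q(1-q^r)}{rp}\right).
$$

For $r=1$ this equals $1$ for every $p$. Letting $p\to0$ shows that the constant in $1/(1-p)$ is optimal, and letting $p\to1$ does the same for $1/\sqrt{rp}$. For general $r$, we have $S_1\to2/(r+1)$ as $p\to1$, and this is arbitrarily close to $2$ when $r$ is small. ∎

**A non-uniform bound.** Keeping the square in (7) gives, for all $f\in\mathcal F$ and $i\ge1$,

$$
|\Delta g_f(i)|\le\frac2{\sqrt{4rp+\{qi-(r-1)p\}^2}} .
$$

**The Poisson case.** Section 2 also applies to $Z\sim\mathrm{Po}(\lambda)$ with $Tg(j)=\lambda g(j+1)-jg(j)$. Here $q=1$, $a=\lambda$ and $b=\lambda-i$, and the discriminant in (7) is $b^2+4\lambda$. The result is $G_1=1$ and $G_2\le\min\{1,\lambda^{-1/2}\}$. The corresponding bound of Barbour and Xia [2] has the constant $8/(3\sqrt{2e})\approx1.14$ in front of $\lambda^{-1/2}$.
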